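\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{main}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\LEM}{\mathrm{LEM}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Pw}{\mathcal P}
\newcommand{\w}{\mathsf w}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\su}{sup^+}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\flag}{flag}

\title{Every Ordinal is Constructible, Intuitionistically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Intuitionistic Zermelo-Fraenkel set theory, IZF, proves that every ordinal is constructible. This answers a question of Lubarsky and makes $L$ an inner model of IZF in the traditional sense. More generally, IZF proves that a set is constructible whenever the Law of Excluded Middle would imply that it is. In particular, every principle which contradicts classical set theory implies $V=L$.
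\end{abstract}

\section{Introduction}

Three things are asked of an inner model:
\begin{itemize}
\item it is a transitive subclass of the universe,
\item it satisfies the axioms of the background theory,
\item it contains all the ordinals.
\end{itemize}
Lubarsky \cite{Lub} developed G\"odel's $L$ over IZF in 1993 and verified the first two conditions. He left the third open. The classical proof rests on the identity $\alpha=L_\alpha\cap\Ord$, which is unavailable when the ordinals are not linearly ordered, and the level $L_\alpha$ may forget much of $\alpha$.

Matthews and Rathjen \cite{MR} carried the construction down to Intuitionistic Kripke-Platek set theory, and showed that the second condition is unprovable over CZF. They restated Lubarsky's question, expecting a negative answer, and proposed certain ordinals $\delta_c$ as a test case. Wang \cite{Wang1} then proved that if there are two incomparable ordinals, then $\Ord\subseteq L$ is equivalent to $V=L$. He suggested refuting $\Ord\subseteq L$ by finding an anti-classical model of $\IZF+V\neq L$. In \cite{Wang2} he built a realizability model of $\mathrm{CZF}+V=L$ in which every set is subcountable.

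We prove that the answer over IZF is positive, and that no anti-classical model of $\IZF+V\ne L$ exists. Here LEM is the sentence saying that every subset of $1$ is $0$ or $1$.

\begin{main}
$\IZF\vdash\forall x\,\big((\LEM\rightarrow x\in L)\rightarrow x\in L\big)$. Hence IZF proves both $\Ord\subseteq L$ and $\neg\LEM\rightarrow V=L$.
\end{main}

\noindent The basic coding device is the one used in \cite{Wang2} for subsets of $\omega$; see also \cite[Section 6]{Lub2}. Suppose that $L$ contains a family of ordinals $A(z)$, for $z\in I$, whose levels form an antichain under inclusion. For any $x\subseteq I$, the set $\bigcup_{z\in x}\df(L_{A(z)})$ is a level of $L$, and $x$ can be read off from it. Our task is to produce such antichains for every $I$, from nothing but a possible failure of LEM.

The proof is organised around a truth value $\tau$, which says that doubly negated well-foundedness implies well-foundedness. Under $\tau$ the classical ordinals have canonical representatives, as they do under Powell's Axiom of Double Complement \cite{Pow,JH}, and a diagonal argument gives the antichains (Section \ref{tame}). To the extent that $\tau$ fails, there are ordinals which are very deep but of bounded classical rank, and these give a pairing operation (Section \ref{depth}). We then obtain antichains indexed by truth values (Section \ref{truth}), by ranks (Section \ref{ranks}) and finally by the levels of $L$ (Section \ref{levels}).

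Some classical ideas are reused. Lemma \ref{zermelo} ends with Zermelo's recursion. Lemma \ref{KP} is a Kleene--Post construction at a cardinal of countable cofinality, in the spirit of the incomparable $\aleph_\omega$-degrees of Harrington and Solovay (see \cite{SF}). Beyond textbook set theory, the results we quote are Theorems \ref{Lfacts}, \ref{transfer} and \ref{hajnal}.

\section{Preliminaries}

We work in IZF, formulated with Collection. An ordinal is a transitive set of transitive sets. We write $\gamma^+=\gamma\cup\{\gamma\}$, and $\su X=\bigcup_{\gamma\in X}\gamma^+$ for a set $X$ of ordinals. Well-foundedness is meant in the sense of induction. A point is \emph{accessible} if the relation is well-founded on its iterated predecessors.

\subsection{Truth values}

We identify a formula with its truth value in $\Omega=\Pw(1)$. By Separation, $\IZF+\LEM$ is ZF. A truth value $p$ is \emph{dense} if $\neg\neg p$, so LEM holds exactly when all dense truth values are true. Put
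\[
x|p=\{y\in x\mid p\},\qquad j_p(r)=((r\to p)\to p),\qquad B(p)=\forall r\in\Omega\,(r\vee(r\to p)).
\]
We also write $x|p$ when $x$ is only defined under the assumption $p$; this is a set by Replacement. If $B(p)$ holds, then $j_p(r)$ is equivalent to $r\vee p$.

\begin{lemma}\label{logic}
If $j_p(r)$ holds for every dense $p$, then $r\vee\LEM$.
\end{lemma}
\begin{proof}
Taking $p=r\vee\neg r$ gives $r\vee\neg r$. If $\neg r$, then $j_p(r)$ implies $p$, so every dense $p$ is true.
\end{proof}

A \emph{nucleus} is an inflationary, idempotent map $j\colon\Omega\to\Omega$ preserving conjunction, and $r$ is \emph{$j$-closed} if $j(r)\to r$. Each $j_p$ is a nucleus, as is any pointwise meet of nuclei. Define by recursion
\[
x\preceq_j y\iff\forall x'\in x\ (x'\prec_j y),\qquad x\prec_j y\iff j(\exists y'\in y\ x\preceq_j y').
\]
These relations are $j$-closed and obey the usual transitivity laws for comparison of ranks. We write $\preceq_p$ when $j=j_p$, and $\preceq$ when $j=\neg\neg=j_0$.

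\subsection{The constructible hierarchy}

As in \cite{Lub}, $\df(M)$ is the set of subsets of $M$ definable over $\langle M,\in\rangle$ with parameters, $L_\gamma=\bigcup_{\delta\in\gamma}\df(L_\delta)$ and $L=\bigcup_\gamma L_\gamma$. For a formula $\varphi$ with one free variable and no parameters, let $\varphi(M)=\{y\in M\mid M\models\varphi[y]\}$.

\begin{theorem}[\cite{Lub,MR}]\label{Lfacts}
Each $L_\gamma$ is transitive and belongs to $\df(L_\gamma)$, hence to $L$. The class $L$ includes $\Omega$ and satisfies $\IZF+V=L$. For $\gamma\in L$, the level $L_\gamma$ is the same whether computed in $L$ or in $V$.
\end{theorem}

For ordinals we write
\[
\gamma\le\delta\iff L_\gamma\subseteq L_\delta,\qquad\qquad\gamma\sqsubseteq\delta\iff L_\gamma\in\df(L_\delta).
\]
Then $\gamma\sqsubseteq\delta$ implies $\gamma\le\delta$, which by induction implies $\gamma\preceq_j\delta$ for every $j$. We have $L_{\gamma|p}=L_\gamma|p$ and $L_{\su X}=\bigcup_{\gamma\in X}\df(L_\gamma)$. The following consequence is used constantly:
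\[
\text{if }\su X\le\su Y\text{ and }\gamma\in X\text{, then }\gamma\sqsubseteq\delta\text{ for some }\delta\in Y.
\]

\begin{lemma}\label{names}
For each $\gamma$, some subset of $\omega\times\gamma^{<\omega}$ maps onto $\df(L_\gamma)$.
\end{lemma}
\begin{proof}
By induction, each element is the value of a finite tree of definitions, each made over $L_\gamma$ or over some $L_\delta$ with $\delta\in\gamma$. A number records the shape of the tree and its formulae.
\end{proof}

\begin{lemma}\label{cut}
If $x\in\df(M|p)$, then either $p$ holds or there is a $\varphi$ with $p\to x=\varphi(M)$.
\end{lemma}
\begin{proof}
If the definition uses a parameter, then $M|p$ is inhabited, so $p$ holds.
\end{proof}

Write $\lambda\lhd\lambda'$ for $\neg\neg\exists\varphi\ L_\lambda=\varphi(L_{\lambda'})$. A family of ordinals $(\lambda_i)$ is \emph{free} if $\lambda_i\lhd\lambda_k$ implies $i=k$.

\begin{lemma}\label{container}
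Let $p,q$ be dense, let $\delta$ be inhabited, and suppose $\neg(\lambda\preceq\delta')$. If $\su\{\lambda|p,\delta\}\le\su\{\lambda'|q,\delta'\}$, then either $q$ holds, or $\lambda\lhd\lambda'$ and $\delta\le\delta'$.
\end{lemma}
\begin{proof}
We cannot have $\lambda|p\sqsubseteq\delta'$, since $p$ is dense. So $\lambda|p\sqsubseteq\lambda'|q$, and Lemma \ref{cut} gives $q$ or $\lambda\lhd\lambda'$. Next, either $\delta\sqsubseteq\delta'$ or $\delta\sqsubseteq\lambda'|q$. The latter gives $q$, because $L_\delta$ is inhabited.
\end{proof}

\subsection{Classical reasoning modulo a truth value}

Fix $p\in\Omega$ and let $j=j_p$. A \emph{name} is either an urelement $\langle0,x\rangle$, where $x$ is any set, or a pair $\langle1,X\rangle$, where $X$ is a set of names. Define $u\approx v$ recursively as follows. For two urelements it is $j(x=y)$. For $\langle1,X\rangle$ and $\langle1,Y\rangle$ it is $\forall u\in X\,j(\exists v\in Y\,u\approx v)$ together with the symmetric condition. In the mixed case it is $p$. Membership of $u$ in $\langle1,X\rangle$ is $j(\exists v\in X\,u\approx v)$, and membership in an urelement is $p$.

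Every formula $\varphi(\vec x)$ gives a predicate $j(\varphi(\vec x))$ on urelements. We interpret the logic by the negative translation with $p$ in place of falsity, and call the resulting structure $V_p$.

\begin{theorem}[Friedman \cite{Fr}; see also \cite{Gr}]\label{transfer}
IZF proves that $V_p$ satisfies each axiom of classical ZF with a class of urelements, including Separation and Collection for formulae containing the new predicates.
\end{theorem}

The usual statement is for $p=0$ and without urelements, but the verification is unchanged. For Collection, given $\forall u\in X\,j(\exists v\,\varphi)$, one collects witnesses over $\{u\in X\mid\exists v\,\varphi\}$. Statements about $V_p$ are $j$-closed, and a contradiction in $V_p$ proves $p$.

We use the following dictionary. A set $x$ also stands for the $V_p$-set of urelements $y$ with $j(y\in x)$. Its subsets in $V_p$ correspond to the subsets of $x$ whose membership relation is $j$-closed. In particular, a subset of $x$ which is \emph{defined} in $V_p$ is an actual set, by Separation. In $V_p$ the original membership relation is set-like and well-founded. Its rank function $\rk_p$ satisfies $\rk_px\le\rk_py$ exactly when $x\preceq_py$.

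The $V_p$-rank of a name is at most $\rk_p$ of its actual rank. So, by Collection, for any set-indexed family of truth values $p_i$ and ordinals $\theta_i$ defined in $V_{p_i}$, there is a single ordinal $\Theta$ with $\theta_i\le\rk_{p_i}\Theta$ for all $i$. For an ordinal $\theta\le\rk_0\Theta$ of $V_0$, put $\Theta\res\theta=\{\xi\in\Theta\mid\rk_0\xi<\theta\}$. This is an actual ordinal, and its $\rk_0$ is $\theta$.

Inside $V_p$ we obtain Choice by passing to an inner model $L[A]$, where we can apply the following.

\begin{theorem}[Hajnal \cite{Haj}; ZFC]\label{hajnal}
Let $\mu<\kappa$ be infinite cardinals, and let $F\colon\kappa\to\Pw(\kappa)$ satisfy $|F(\alpha)|<\mu$ for all $\alpha$. There is an $X\subseteq\kappa$ of size $\kappa$ such that $\beta\notin F(\alpha)$ for all distinct $\alpha,\beta\in X$.
\end{theorem}

We also use a simpler fact of ZF. Suppose that each ordinal $\theta$ is assigned a countable set $F(\theta)\subseteq\theta$. Give $\theta$ the least colour not used on $F(\theta)$. Then all colours are below $\omega_1$, and $\theta'\in F(\theta)$ implies that $\theta'$ and $\theta$ have different colours. We call this the \emph{greedy colouring}.

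\begin{lemma}\label{free}
For every ordinal $H$ there is a free sequence $(\lambda_n)_{n\in\omega}$ with $H\prec\lambda_n$ for all $n$.
\end{lemma}
\begin{proof}
Take $\Theta$ with $\rk_0\Theta\ge\rk_0H+\omega_2$ in $V_0$. There, let $F(\theta)=\{\theta'<\theta\mid\Theta\res\theta'\lhd\Theta\res\theta\}$, which is countable. Some greedy colour occurs infinitely often strictly between $\rk_0H$ and $\rk_0\Theta$. Let $\theta_n$ be the $n$-th such occurrence of the least such colour, and put $\lambda_n=\Theta\res\theta_n$. Since $\lhd$ implies $\preceq$, this sequence is free.
\end{proof}

\section{Height and Depth}\label{depth}

From here to the end of Section \ref{levels} we assume $V=L$. The results will eventually be applied inside $L$.

\begin{defn}
Let $\mathcal W$ be the set of truth values of statements of the form ``$R$ is well-founded'', where $R$ is a relation on a set. Let $\w$ be the nucleus $\w(r)=\forall w\in\mathcal W\ j_w(r)$. Let $\tau$ be the statement that $\w(p)$ holds for all dense $p$.
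\end{defn}

Thus well-foundedness and accessibility are $\w$-closed. Since $0\in\mathcal W$, $\w(r)$ implies $\neg\neg r$, and $\tau$ says that the converse holds. Note that $\LEM\to\tau$.

\begin{lemma}\label{separated}
Let $\Theta$ be an ordinal. Then $\prec_\w$ is well-founded on $\Theta$. Moreover, there is an ordinal $\Lambda$ such that $\Theta\preceq_j\Lambda$ for all $j$, and such that $\w(L_\xi=L_\eta)$ implies $\xi=\eta$ for $\xi,\eta\in\Lambda$.
\end{lemma}
\begin{proof}
We show by $\in$-induction on $\xi$ that every $\eta\preceq_\w\xi$ in $\Theta$ is accessible. If $\zeta\prec_\w\eta$, then $\w(\exists\xi'\in\xi\ \zeta\preceq_\w\xi')$. Hence $\w(\zeta\text{ is accessible})$, and so $\zeta$ is accessible.

Let $\pi(\xi)=\{\pi(\eta)\mid\eta\in\Theta,\ \eta\prec_\w\xi\}$, and let $\Lambda$ be the range of $\pi$. As $\pi$ preserves $\in$, we have $\Theta\preceq_j\Lambda$. By induction, $\xi\preceq_\w\pi(\xi)\preceq_\w\xi$. So $\w(L_{\pi(\xi)}=L_{\pi(\eta)})$ implies $\xi\preceq_\w\eta\preceq_\w\xi$, and then $\pi(\xi)=\pi(\eta)$.
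\end{proof}

\begin{lemma}\label{deep}
There are an ordinal $\Theta_1$ and a definable assignment of ordinals $d_p(\eta)$, for $p\in\Omega$ and $\eta\in\Ord$, such that
\[
p\to d_p(\eta)\subseteq\Theta_1\qquad\text{and}\qquad d_p(\eta)\le\eta\ \to\ \w(p).
\]
\end{lemma}
\begin{proof}
By Collection, fix a set $\mathcal R$ of transitive relations which realises every truth value in $\mathcal W$. For an accessible point $a$ of $R\in\mathcal R$, let $|a|=\{|a'|\mid a'Ra\}$. Let $\Theta_1$ contain all these ordinals.

Suppose that $R\in\mathcal R$ and that $p$ implies that $R$ is well-founded. For a point $a$ of $R$, define by recursion on $\eta$
\[
c(a,\eta)=\big(|a|\,\big|\,p\big)\cup\{c(a',\eta')\mid a'Ra,\ \eta'\in\eta\}.
\]
This is an ordinal, and under $p$ it equals $|a|$. We claim that if $c(a,\eta)\le\xi$ for some $\xi\in\eta$, then $a$ is accessible. Indeed, if $a'Ra$ then $c(a',\xi)\in c(a,\eta)$, so $c(a',\xi)\le\xi'$ for some $\xi'\in\xi$. By induction on $\xi$, the point $a'$ is accessible.

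Let $d_p(\eta)$ be the $\su$ of all $c(a,\eta^+)$, over all such $R$ and $a$. If $d_p(\eta)\le\eta$, then all these $R$ are well-founded, which is $\w(p)$.
\end{proof}

Fix $\Theta_1$, and put $H=\Theta_1^+$. Call $\delta$ \emph{tall} if $\neg(\delta\preceq H)$. Fix a free sequence $(\lambda_n)$ of tall ordinals, by Lemma \ref{free}. We write
\[
\gamma\unlhd\delta\iff\tau\ \vee\ \gamma\sqsubseteq\delta\ \vee\ \gamma\preceq H.
\]
For tall $\gamma$ this just says $\tau\vee\gamma\sqsubseteq\delta$.

\begin{lemma}[Pairing]\label{pair}
For every set $X$ of ordinals there is a map $[\cdot,\cdot]\colon X^2\to\Ord$, uniformly definable from $X$, such that $[\delta_0,\delta_1]\le[\delta_0',\delta_1']$ implies $\delta_0\unlhd\delta_0'$ and $\delta_1\unlhd\delta_1'$. A pair is tall if one of its components is.
\end{lemma}
\begin{proof}
Let $d(\eta)$ be the union of the $d_p(\eta)$ for dense $p$. Then $d(\eta)\preceq\Theta_1$, and $d(\eta)\le\eta$ implies $\tau$. Put
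\[
D=\su X,\qquad a_1=H\cup d(D),\qquad a_0=d(D\cup a_1).
\]
Both $a_i$ are $\preceq H$. We cannot have $a_1\le a_0$, since $a_0\preceq\Theta_1$. Each of $a_0\le a_1$, $a_0\le D$ and $a_1\le D$ implies $\tau$. Define
\[
[\delta_0,\delta_1]=\su\big\{\su\{a_0,\delta_0\},\ \su\{a_1,\delta_1\}\big\}.
\]
Under the hypothesis, for each $i$ there is a $k$ with $\su\{a_i,\delta_i\}\le\su\{a_k,\delta_k'\}$. Considering $a_i$, we get $\tau$ or $i=k$. Considering $\delta_i$, we get $\delta_i\sqsubseteq\delta_k'$ or $\delta_i\preceq H$.
\end{proof}

\begin{defn}
A \emph{code} on a set $I$ is a function $A$ from $I$ to the tall ordinals such that $A(z)\le A(z')$ implies $z=z'\vee\tau$.
\end{defn}

By Lemma \ref{pair}, codes on two sets give a code on their product.

\begin{lemma}[Products]\label{product}
Let $A$ be a code on $K$, and let $\delta\colon K\times I\to\Ord$. There are tall ordinals $\Pi(z)$ for $z\in I$, uniformly definable from $A$ and $\delta$, such that $\Pi(z)\le\Pi(z')$ implies $\delta(k,z)\unlhd\delta(k,z')$ for all $k\in K$.
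\end{lemma}
\begin{proof}
Let $\Pi(z)=H^+\cup\su\{[A(k),\delta(k,z)]\mid k\in K\}$. Suppose $\Pi(z)\le\Pi(z')$. The pair $[A(k),\delta(k,z)]$ is tall, so its level is not in $L_{H^+}$. Hence it is $\le[A(k'),\delta(k',z')]$ for some $k'$. Then either $\tau$ holds, or $k=k'$ and $\delta(k,z)\unlhd\delta(k,z')$.
\end{proof}

\section{The Case in which $\tau$ Holds}\label{tame}

Codes carry no information when $\tau$ is true. This section supplies that information.

\begin{prop}\label{tauprop}
For every transitive set $I$ there is a function $o\colon I\to\Ord$ such that:
\begin{enumerate}
\item if $\tau$ holds and $o(z)\le o(z')$, then $z=z'\vee\LEM$;
\item if $o(z)\unlhd o(z')$, then $\tau\vee(\tau\to z=z')$.
\end{enumerate}
\end{prop}

Assume $\tau$ until the last paragraph of the section. The construction makes no arbitrary choices.

By Lemma \ref{separated}, $\prec$ is now well-founded on every set of ordinals, in particular on the ordinals $\Theta\res\theta$. So we can define $\rho(\theta)=\{\rho(\theta')\mid\theta'<\theta\}$ for ordinals $\theta$ of $V_0$, independently of the large $\Theta$ used to represent them. Since $\rk_0\rho(\theta)=\theta$, we may identify the ordinals of $V_0$ with the range $S$ of $\rho$. This is a transitive class of ordinals on which equality is $\neg\neg$-closed. Numerals below denote elements of $S$.

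In $V_0$, apply the greedy colouring to $F(\theta)=\{\theta'<\theta\mid\theta'\lhd\theta\}$, and take the least colour which occurs unboundedly. Enumerating finite sequences in G\"odel's order, we define an injection $e\colon S^{<\omega}\to S$ into this colour class, with $e(s)$ above every entry of $s$. The family $e$ is free.

Under LEM, each $z\in I$ has a position $\xi$ in the canonical well-ordering of $L$. Let $\bar z=\rk_0(\xi|\LEM)\in S$, so that LEM implies that $z\mapsto\bar z$ is injective. Let $\nu$ be the least infinite element of $S$ above $\rk_0H$ and all the $\bar z$. For $\beta\in S$, define in $V_0$
\[
b_\beta=\sup(\{\nu\}\cup\{\mu_{\beta'}+\omega\mid\beta'<\beta\}),\qquad\mu_\beta=\text{the least ordinal above $b_\beta$ closed under }e.
\]

We now define sets $W_\beta$, $P_\beta$ and a function $G_\beta\colon P_\beta\to\Ord$ by recursion on $\beta\in S$. The \emph{letters} of stage $\beta$ are the elements of $\mu_\beta$ and, disjointly, the pairs $(\beta',Z)$ with $\beta'\in\beta$ and $Z\in P_{\beta'}$. Let $W_\beta$ be the set of finite words of positive length in these letters, and let
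\[
P_\beta=\{Z\subseteq W_\beta\mid\LEM\to Z=W_\beta\}.
\]
Let $p$ be dense, $i<m\in\omega$, and let $T\subseteq W_\beta$ satisfy $p\to T=W_\beta$. Put
\begin{align*}
c_p(m,i,a)&=\su\{e(b_\beta,m,i,0,a)|p,\ 1\}&&\text{for }a\in\mu_\beta,\\
c_p(m,i,a)&=\su\{e(b_\beta,m,i,1,\beta')|p,\ G_{\beta'}(Z)\}&&\text{for }a=(\beta',Z),\\
w_p(u)&=\su\{c_p(m,i,u_i)\mid i<m\}&&\text{for }u\in W_\beta\text{ of length }m,\\
t_p(T)&=\su\{w_p(u)\mid u\in T\}.
\end{align*}
When $p$ is true, $t_p(T)$ is the fixed ordinal $\Lambda_\beta=t_1(W_\beta)$. Finally, for $Z\in P_\beta$ and $Y\subseteq W_\beta$, put
\begin{align*}
T(Z,p,Y)&=(W_\beta|p)\cup\{0u\mid u\in Z\}\cup\{1u\mid u\in W_\beta,\ (u\in Z\to p)\}\cup\{2u\mid u\in Y\},\\
G_\beta(Z)&=\su\{t_p(T(Z,p,Y))\mid p\text{ dense},\ Y\subseteq W_\beta\}.
\end{align*}
By induction, $G_\beta(Z)$ is inhabited and tall, and $\rk_0G_\beta(Z)<\mu_\beta+\omega$.

\begin{lemma}\label{selfnames}
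Some subset of $W_\beta$ maps onto $\df(L_{\Lambda_\beta})$.
\end{lemma}
\begin{proof}
Consider the following ordinals:
\begin{itemize}
\item the elements of $\mu_\beta$;
\item the ordinals $\xi|p$ for $\xi\in\mu_{\beta'}$, $\beta'\in\beta$ and $p$ dense;
\item all values of $c_p$, $w_p$, $t_p$ and $G_{\beta'}$ at stages $\beta'\in\beta$;
\item the values of $c_1$ and $w_1$ at stage $\beta$.
\end{itemize}
They form a transitive set which includes $\Lambda_\beta$. Each is obtained by one of finitely many operations from finitely many numbers and letters of stage $\beta$. Here an argument $T$ at stage $\beta'$ is given by the letter $(\beta',T)$, and an argument $p$ by the letter $(\beta',W_{\beta'}|p)$. Both are letters because LEM implies $p$. Now apply Lemma \ref{names}, and code a number and a finite sequence of words by a single word.
\end{proof}

\begin{lemma}\label{Gcode}
If $G_\beta(Z)\le G_\beta(Z')$, then $Z=Z'$.
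\end{lemma}
\begin{proof}
We use induction on $\beta$. Suppose $c_p(m,i,a)\le c_q(m',i',a')$. The values of $e$ used at stage $\beta$ have larger $\rk_0$ than all the second components. So Lemma \ref{container} and the induction hypothesis give $q$ or $(m,i,a)=(m',i',a')$. As words are finite, $w_p(u)\le w_q(u')$ implies $q\vee u=u'$. Since $q$ implies $T=W_\beta$ for an argument $T$ of $t_q$, we obtain
\begin{equation}\label{decode}
L_{w_p(u)}\in L_{t_q(T)}\ \to\ u\in T.
\end{equation}

Fix a dense $p$ and a partial surjection $s$ as in Lemma \ref{selfnames}. Let
\[
Y=\{u\in W_\beta\mid(u\in\operatorname{dom}s\wedge L_{w_p(2u)}\in s(u))\to p\},\qquad T=T(Z,p,Y).
\]
We claim that $t_p(T)\sqsubseteq\Lambda_\beta$ implies $p$. Say $L_{t_p(T)}=s(u)$. By \eqref{decode}, $L_{w_p(2u)}\in s(u)$ is equivalent to $p\vee u\in Y$. Hence $u\in Y$ implies $p$. So $L_{w_p(2u)}\in s(u)$ implies $p$, which says that $u\in Y$. Therefore $p$ holds.

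By hypothesis, $t_p(T)\sqsubseteq t_q(T')$ for some $T'=T(Z',q,Y')$. If $q$ holds then $t_q(T')=\Lambda_\beta$, so the claim gives $q\to p$. Also $T\subseteq T'$, by \eqref{decode}.

If $u\in Z$, then $0u\in T'$, so $q\vee u\in Z'$, and thus $j_p(u\in Z')$. If $u\in Z'$ and $u\in Z\to p$, then $1u\in T'$, which gives $q$ and hence $p$. Thus $u\in Z'$ implies $j_p(u\in Z)$. As $p$ was arbitrary, and $Z,Z'\in P_\beta$, Lemma \ref{logic} gives $Z=Z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tauprop}]
For $z\in I$, define recursively $a_z=(\beta,Z)$, where $\beta=\rk_0z$ and $Z$ is the union of $W_\beta|\LEM$ with the set of one-letter words $\bar z$ and $a_y$ for $y\in z$.

We claim that $a_z=a_{z'}$ implies $z=z'\vee\LEM$. Either LEM holds or $\bar z=\bar z'$, and in the second case $\LEM\to z=z'$. In that case, let $y\in z$. Either LEM holds or $a_y=a_{y'}$ for some $y'\in z'$. By induction on $z$, we get $y\in z'\vee\LEM$, and hence $y\in z'$. The reverse inclusion follows in the same way.

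Let $\alpha=\rk_0I$, and put
\[
K(z)=G_\alpha\big((W_\alpha|\LEM)\cup\{a_z\}\big)^+\ \cup\ \big(e(\mu_\alpha+\omega,\bar z)\,\big|\,\LEM\big).
\]
Then $K(z)$ is tall. By Lemma \ref{Gcode} and the claim, $K(z)\le K(z')$ implies $z=z'\vee\LEM$. Under LEM we have $K(z)=e(\mu_\alpha+\omega,\bar z)$, and $e$ is free. So $L_{K(z)}=\varphi(L_{K(z')})$ implies $z=z'$ outright.

Now drop the assumption $\tau$, and put $o(z)=K(z)|\tau$. Part 1 is immediate. For part 2, if $o(z)\preceq H$ then $\neg\tau$. If $o(z)\sqsubseteq o(z')$, apply Lemma \ref{cut} and the previous paragraph.
\end{proof}

\section{Coding Truth Values}\label{truth}

It is easy to encode a truth value monotonically. The difficulty is to encode it antitonically, and for this we need a variant of Cantor's theorem.

\begin{lemma}[ZF with urelements]\label{zermelo}
Let $N$ be a quasi-ordered set which maps onto a set including $\omega_2$, and in which each element has countably many predecessors. Let $T$ be the image of a subset of $\omega\times N$. There is no map $t$, from sets of down-closed subsets of $N$ into $T$, which is injective on $\Pw(\mathcal A)$ for every $\subseteq$-antichain $\mathcal A$ of down-closed sets.
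\end{lemma}
\begin{proof}
Suppose there is. Fix partial surjections $r\colon N\to\omega_2$ and $h\colon\omega\times N\to T$. Given a sequence $(t_\alpha)_{\alpha<\theta}$ in $T$, we define an element of $T$ not on the list. Iterating then contradicts Hartogs' theorem.

For $s\in N$, let $C(s)$ consist of the ordinals $r(s')$, and the ordinals $\omega_2+\alpha$ for which $\alpha$ is least with $t_\alpha=h(n,s')$, where $s'\le s$ and $n\in\omega$. We may assume that the list has no repetitions. Then the sets $C(s)$ are countable, increase with $s$, and cover $\omega_2+\theta$. For $\beta<\omega_2+\theta$ put
\[
Y_\beta=\{s\mid\beta\notin C(s)\},\qquad F(\beta)=\bigcap\{C(s)\mid\beta\in C(s)\}.
\]
Each $Y_\beta$ is down-closed, each $F(\beta)$ is countable, and $Y_{\beta'}\subseteq Y_\beta$ exactly when $\beta'\in F(\beta)$.

Let $A$ be a predicate coding $F$ and the relation $t(\{Y_\beta\mid\beta\in Z\})=t_\alpha$ between sets of ordinals $Z$ and ordinals $\alpha$. In $L[A]$, apply Theorem \ref{hajnal} with $\mu$ the true $\omega_1$ and $\kappa=|\omega_2+\theta|$, and take the least resulting set $X$. The $Y_\beta$ for $\beta\in X$ are distinct and form an antichain. So each $\alpha$ is related to at most one $Z\subseteq X$. By Cantor's theorem in $L[A]$, some $Z\subseteq X$ is related to no $\alpha$. The least such $Z$ gives the new element of $T$.
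\end{proof}

\begin{lemma}\label{antitone}
There are tall ordinals $f_p,g_p$, for dense $p$, such that $f_p\le f_q$ and $g_p\le g_q$ together imply $q\to p$.
\end{lemma}
\begin{proof}
Let $f_p=H^+\cup d_p(H^+)$. If $q$ holds then $f_q=H^+$, so $f_p\le f_q$ gives $\w(p)$ by Lemma \ref{deep}.

Take a tall $\Theta$ with $\rk_p\Theta\ge\omega_2$ in $V_p$ for every $p$. Let $\Lambda$ be given by Lemma \ref{separated}, and let $N=\Lambda^{<\omega}$. Let $Y$ range over the subsets of $N$ with $j_p$-closed membership, and let $\mathcal Y$ range over the sets of such $Y$ with $j_p$-closed membership. Define
\begin{align*}
u_p(s)&=\su\{s_i|p\ \mid i<|s|\},&v_p(Y)&=\su\{u_p(s)\mid s\in Y\},\\
w_p(\mathcal Y)&=\su\{v_p(Y)\mid Y\in\mathcal Y\},&g_p&=\su\{w_p(\mathcal Y)\mid\mathcal Y\}.
\end{align*}
If $q$ holds, the only $Y$ for $q$ is $N$ and the only $\mathcal Y$ is $\{N\}$. Thus $g_q=v^{++}$, where $v=v_1(N)\supseteq\Lambda$. In particular every $g_p$ is tall, since $p$ is dense.

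Now assume $q$, $\w(p)$ and $g_p\le g_q$. We derive a contradiction in $V_p$. Each $t(\mathcal Y)=L_{w_p(\mathcal Y)}$ belongs to $T=\df(L_{v^+})$. The elements of $v^+$ are $v$, the $u_1(s)$ and the elements of $\Lambda$. So, by Lemma \ref{names}, $T$ is the image of a subset of $\omega\times N$. The ranks of the elements of $\Lambda$ include all ordinals below $\omega_2$.

Order $N$ by putting $s'$ below $s$ when $u_p(s')\le u_p(s)$. In that case Lemma \ref{cut} gives, in $V_p$, for each $i$ some $k$ and $\varphi$ with $p\to L_{s_i'}=\varphi(L_{s_k})$. Because $\w(p)$ holds, the choice of $\Lambda$ shows that $k$ and $\varphi$ determine $s_i'$. So each $s$ has countably many predecessors.

Finally, if $L_{v_p(Y)}\in t(\mathcal Y)$, then $v_p(Y)\le v_p(Y')$ for some $Y'\in\mathcal Y$. If $Y'$ is down-closed, this gives $Y\subseteq Y'$. Hence $t$ is injective on the subsets of any antichain of down-closed sets, contrary to Lemma \ref{zermelo}.
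\end{proof}

\begin{prop}\label{flags}
There are codes on $\Omega$ and on $\omega$.
\end{prop}
\begin{proof}
Let $m(r)=H^+\cup(\lambda_0^+|r)$. As $\lambda_0$ is tall, $m(r)\le m(r')$ implies $r\to r'$. Put
\[
\flag(r)=\big[\,[m(r),m(\neg r)],\ [f_{r\vee\neg r},g_{r\vee\neg r}]\,\big].
\]
If $\flag(r)\le\flag(r')$, then either $\tau$ holds or we have all of $r\to r'$, $\neg r\to\neg r'$ and $r'\vee\neg r'\to r\vee\neg r$. These give $r=r'$.

For $\omega$, apply Lemma \ref{product} to the code $\flag$ on the dense truth values, with $\delta(p,n)=\lambda_n|p$. Suppose $\Pi(n)\le\Pi(n')$ and $n\ne n'$. By Lemma \ref{cut} and freeness, $\tau\vee p$ holds for every dense $p$. Lemma \ref{logic} gives $\tau\vee\LEM$, and hence $\tau$.
\end{proof}

We fix these codes, together with the resulting code on $\omega\times\Omega$.

\begin{lemma}\label{power}
Let $A$ be a code on $Q$, and let $o$ be as in Proposition \ref{tauprop} for a transitive set including $\Pw(Q)$. There is a code $A^{\Pw}$ on $\Pw(Q)$, uniformly definable from $A$ and $o$.
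\end{lemma}
\begin{proof}
Apply Lemma \ref{product} with $\delta(y,Z)=\flag(y\in Z)$, and let $A^{\Pw}(Z)=[o(Z),\Pi(Z)]$. Suppose $A^{\Pw}(Z)\le A^{\Pw}(Z')$. Either $\tau$ holds, or we have both $\tau\to Z=Z'$ and $\forall y\in Q\,(\tau\vee(y\in Z\leftrightarrow y\in Z'))$. These two statements give $Z=Z'$.
\end{proof}

\section{Coding Ranks}\label{ranks}

Throughout this section, $p$ is dense and $B(p)$ holds. So $j_p(r)$ is $r\vee p$, and either $\w(p)$ or $\w(p)\to p$.

\begin{lemma}\label{isaset}
For any ordinal $\gamma$ and set $x$, the class $\{y\mid(p\to y\in\gamma)\wedge(\w(p)\vee y\prec_px)\}$ is a set.
\end{lemma}
\begin{proof}
Suppose $\w(p)$. On $\Pw(\gamma)$, let $s'Rs$ mean $p\to s'\in s$. This relation is well-founded under $p$, and therefore well-founded. Put $U_s=\bigcup_{s'Rs}\Pw(U_{s'})$. By induction on $s$, if $p\to y=s$ then $y\subseteq U_s$, since $(y'|p)\,R\,s$ for each $y'\in y$. So the class is included in $\bigcup_s\Pw(U_s)$.

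Suppose instead that $\w(p)\to p$. The class is then $U(x)=\{y\mid(p\to y\in\gamma)\wedge y\prec_px\}$. We have $U(x)\subseteq\gamma\cup\bigcup_{x'\in x}\Pw(U(x'))$, so it is a set by induction on $x$.
\end{proof}

\begin{lemma}[ZFC]\label{KP}
Let $\sigma_0<\sigma_1<\cdots$ be infinite cardinals, $\kappa_m=\sigma_m^{++}$ and $G=\prod_m\kappa_m$. Let $\equiv_m$ be successively finer equivalence relations on $G$ such that:
\begin{enumerate}
\item $\equiv_m$ has at most $\sigma_m$ classes, and $g\equiv_mh$ implies $g\res m=h\res m$;
\item if $g_m\equiv_mg_{m+1}$ for all $m$, then the pointwise limit $g$ satisfies $g\equiv_mg_m$ for all $m$.
\end{enumerate}
Let $F_m(g)$ be a set of at most $\sigma_m$ ordinals which depends only on the $\equiv_{m+1}$-class of $g$. Then there are $g_i\in G$, for $i<\sigma_0$, such that $g_i(m)\notin F_m(g_k)$ for all $m$ and all $i\ne k$.
\end{lemma}
\begin{proof}
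Call $C\subseteq G$ \emph{$m$-cofinal} if every $h\in G$ is dominated on all $n\ge m$ by some member of $C$. If an $m$-cofinal set is split into at most $\sigma_m$ pieces, then one piece is $m$-cofinal, because each $\kappa_n$ with $n\ge m$ is regular and exceeds $\sigma_m$.

For each $i$ we choose a decreasing sequence of $m$-cofinal $\equiv_m$-classes $C_i^m$. Any $0$-cofinal class will serve as $C_i^0$. Given $C_i^m$ and $\xi<\kappa_m$, the set $\{g\in C_i^m\mid g(m)>\xi\}$ is $(m+1)$-cofinal, and so includes an $(m+1)$-cofinal $\equiv_{m+1}$-class. Hence there are such classes $C_{i,\alpha}\subseteq C_i^m$, for $\alpha<\kappa_m$, on which $g(m)$ takes distinct values $\xi_{i,\alpha}$. The sets
\[
\{\beta<\kappa_m\mid\exists i,k<\sigma_0\ \ \xi_{i,\beta}\in F_m(C_{k,\alpha})\}\qquad(\alpha<\kappa_m)
\]
have size at most $\sigma_m$. By Theorem \ref{hajnal} there are distinct $\alpha_i$ with $\xi_{i,\alpha_i}\notin F_m(C_{k,\alpha_k})$ whenever $i\ne k$. Put $C_i^{m+1}=C_{i,\alpha_i}$. By condition 2, there is a $g_i$ lying in every $C_i^m$.
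\end{proof}

\begin{prop}\label{rankcode}
Suppose also that $\w(p)\to p$. For any set $J$ there are tall ordinals $R_p(x)$ for $x\in J$, uniformly definable from $p$ and $J$, such that $R_p(x)\sqsubseteq R_p(x')$ implies $\rk_px=\rk_px'$ in $V_p$.
\end{prop}
\begin{proof}
For an ordinal $\theta$ of $V_p$, let $D_\theta$ be the class of ordinals $y$ with $p\to y\in\Theta_1$ and $\rk_py<\theta$. By Lemma \ref{isaset} it is a set, and so an ordinal. Under $p$ it equals $\Theta_1$.

If $D_\theta$ contained every ordinal $y$ with $p\to y\in\Theta_1$, then $d_p(D_\theta)\subseteq D_\theta$, giving $\w(p)$ and hence $p$. So in $V_p$ this transitive class has elements of every rank, and $\rk_pD_\theta=\theta$. For an $\omega$-sequence $g$ of ordinals of $V_p$, define the actual sets
\[
P(n,\theta)=\su\{\lambda_n|p,\ D_\theta^+\},\qquad\gamma_g=\su\{P(n,g(n))\mid n\in\omega\},\qquad M_g=L_{\gamma_g}.
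\]
Let $M_g^m=\bigcup_{n<m}\df(L_{P(n,g(n))})$. This depends only on $g\res m$, and $M_g=\bigcup_mM_g^m$. Each $\gamma_g$ is tall, and under $p$ it is independent of $g$.

From now on we reason in $V_p$. By Lemma \ref{container}, $P(n,\theta)\le P(n',\theta')$ implies $n=n'$ and $\theta\le\theta'$. Hence
\begin{equation}\label{readoff}
L_{P(n,\theta)}\in M_g\ \to\ L_{P(n,\theta)}\in M_g^{n+1},\qquad\quad g(n)=\max\{\theta\mid L_{P(n,\theta)}\in M_g\}.
\end{equation}
We say that $\varphi[\vec a]$ is \emph{true in $M_g$} if the predicate $M_g\models\varphi[\vec a]$ holds in $V_p$, that is, if $(M_g\models\varphi[\vec a])\vee p$. Truth obeys the classical clauses for $\wedge$, $\vee$ and $\exists$. For an implication or a universal formula $\varphi$, it obeys the classical clause conjoined with the predicate $p\to(M_g\models\varphi[\vec a])$. This extra predicate does not depend on $g$.

Let $N_m(g)$ record $g\res m$ and, for each formula $\varphi$, tuple $\vec a$ from $M_g^m$ and $k\in\omega$, whether some $b\in M_g^k$ makes $\varphi[b,\vec a]$ true in $M_g$, and whether some $b\in M_g^k$ makes it false. Using a dummy variable, $N_m(g)$ also determines which formulae with parameters in $M_g^m$ are true. Let $g\equiv_mh$ mean $N_m(g)=N_m(h)$.

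We check condition 2 of Lemma \ref{KP}. Let $g_m\equiv_mg_{m+1}$ for all $m$, with limit $g$, so that $M_g^m=M_{g_m}^m$. We show by induction on $\varphi$ that $M_g$ and $M_{g_m}$ agree about $\varphi[\vec a]$ whenever $\vec a$ is from $M_g^m$. Atomic formulae and connectives are immediate. Given the claim for $\varphi$, the set $M_g^k$ contains a witness to $\varphi[b,\vec a]$ in $M_g$ exactly when it does so in $M_{g_{\max(k,m)}}$. This happens exactly when $N_m(g_m)$ says so. The same applies to counterexamples. This gives the quantifier steps, and also $N_m(g)=N_m(g_m)$.

Let $F_m(g)$ be the set of all ordinals of the form
\[
\max\{\theta\mid L_{P(m,\theta)}\in M_g^{m+1}\text{ and }\varphi[L_{P(m,\theta)},\vec a]\text{ is true in }M_g\},
\]
where $\varphi$ is a formula and $\vec a$ is from $M_g^m$. It depends only on $N_{m+1}(g)$. By \eqref{readoff},
\begin{equation}\label{catch}
\text{if }M_f\in\df(M_g)\text{, then }f(m)\in F_m(g)\text{ for all large }m.
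\end{equation}

Define cardinals $\sigma_m$ recursively. Let $g$ range over the sequences with $g(n)<\sigma_n^{++}$ for $n<m$. The union $E_m$ of the $M_g^m$ is then a set, and so is the collection of the $N_m(g)$. Let $\sigma_m$ be the least infinite cardinal above $\rk_pJ$ and the earlier $\sigma_n$ which does not inject into that collection and is not the image of a subset of $\omega\times E_m^{<\omega}$.

Let $A$ be a predicate coding the $\sigma_m$, the $\equiv_m$ and the $F_m$. The hypotheses of Lemma \ref{KP} hold in $L[A]$. Take the least family $(g_i)$ it provides, and put $R_p(x)=\gamma_{g_i}$ for $i=\rk_px$. This is an actual ordinal, since its ingredients $D_{g_i(n)}$ are defined by Separation. The conclusion follows from \eqref{catch}.
\end{proof}

\section{Coding the Constructible Hierarchy}\label{levels}

We first choose one ordinal for each level, much as Lubarsky does in \cite{Lub}. For a level $M$, define by $\in$-recursion
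\[
M^*=\{N^*\mid N\text{ is a level and }\df(N)\subseteq M\}.
\]
By induction, $M^*$ is an ordinal and $L_{M^*}=M$. Let $\mathcal O$ be the class of these ordinals. It is transitive, and for $\gamma,\delta\in\mathcal O$ we have
\[
L_\gamma=L_\delta\to\gamma=\delta,\qquad\qquad\delta\in\gamma\leftrightarrow\df(L_\delta)\subseteq L_\gamma.
\]

To tell $\gamma$ from $\gamma'$, we will find a lower set which they have in common and compare them using a code on that set. There are two sources of such sets. For $\gamma\in\mathcal O$, a formula $\varphi$, and a dense $p$ with $B(p)$, put
\begin{align*}
Q_\varphi(\gamma)&=\{\delta\in\gamma\mid\forall n\ \df(L_\delta)\subseteq\varphi^n(L_\gamma)\},\\
Q_p(\gamma)&=\{\delta\in\mathcal O\mid(p\to\delta\in\gamma)\wedge(\w(p)\vee\delta\prec_p\gamma)\},
\end{align*}
where $\varphi^n$ is the $n$-th iterate of $M\mapsto\varphi(M)$. By Lemma \ref{isaset}, $Q_p(\gamma)$ is a set. It includes $\gamma$, and equals $\gamma$ under $p$. The \emph{predecessors} of a set $Q\subseteq\mathcal O$ are all the sets $Q_\varphi(\gamma)$ and $Q_p(\gamma)$ with $\gamma\in Q$. The iterated predecessors of $Q$ form a set.

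\begin{lemma}\label{wf}
For $\gamma\in\mathcal O$, every $Q\subseteq\gamma$ is accessible for the predecessor relation.
\end{lemma}
\begin{proof}
We use induction on $\gamma$. Let $\delta\in\gamma$. All subsets of $\delta$ are accessible, including each $Q_\varphi(\delta)$. It remains to show, for dense $p$ with $B(p)$, that every $Q\subseteq\mathcal O$ satisfying $p\to Q\subseteq\delta$ is accessible. This holds under $p$. If $\w(p)$, we are therefore done, since accessibility is $\w$-closed.

So suppose $\w(p)\to p$. For such $Q$, accessibility is $j_p$-closed, so we may use induction on $\rk_pQ$. Let $Q'$ be a predecessor of $Q$ arising from $\epsilon\in Q$. If $Q'\subseteq\epsilon$, then $Q'\prec_pQ$ and $p\to Q'\subseteq\delta$, so the induction hypothesis applies.

If $Q'=Q_q(\epsilon)$, then $B(p)$ and $B(q)$ give $p$, or $q$, or $p\leftrightarrow q$. The first case has been dealt with. In the second, $Q'=\epsilon$. In the third, $Q'\preceq_p\epsilon\prec_pQ$ and $p\to Q'\subseteq\delta$, so the induction hypothesis applies again.
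\end{proof}

\begin{theorem}[$\IZF+V=L$]\label{codes}
There is a code on every set.
\end{theorem}
\begin{proof}
We first treat $\gamma_0\in\mathcal O$. Let $\mathcal Q$ consist of $\gamma_0$ and its iterated predecessors, and let $J=\bigcup\mathcal Q$. Fix $o$ as in Proposition \ref{tauprop}, on a transitive set including $J$, $\Pw(J)$ and $\Pw(\Pw(J))$. Let $R_p$ be as in Proposition \ref{rankcode} for $J$.

We define codes $A_Q$ on $Q$, for $Q\in\mathcal Q$, by recursion along the predecessor relation. Let $A_Q$ be the function $\Pi$ of Lemma \ref{product}, for the index set $\omega\times\Omega$, where the components assigned to $\gamma\in Q$ are:
\begin{enumerate}
\item[(a)] $o(\gamma)$;
\item[(b)] $\su\{\gamma|p,\ \lambda_0|p\}$, for each dense $p$;
\item[(c)] $\flag(L_\gamma=\psi(L_{\lambda_0}))$, for each formula $\psi$;
\item[(d)] $A_{Q_\varphi(\gamma)}^{\Pw\Pw}(t_{\varphi,n}(\gamma))$, for each $\varphi$ and $n$, where
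\[
t_{\varphi,n}(\gamma)=\{\delta\in\gamma\mid\delta\subseteq Q_\varphi(\gamma)\wedge\df(L_\delta)\subseteq\varphi^n(L_\gamma)\};
\]
\item[(e)] $A^{\Pw}_{Q_p(\gamma)}(\gamma)$, for each dense $p$ with $B(p)$;
\item[(f)] $R_p(\gamma)$, for each dense $p$ with $B(p)$ and $\w(p)\to p$.
\end{enumerate}
A component with a side condition is cut down by that condition using $|$, and unused indices receive $0$. Under their side conditions, the components (b)--(f) are tall.

Suppose that the predecessors of $Q$ have been given codes and that $A_Q(\gamma)\le A_Q(\gamma')$. Each component of $\gamma$ is then $\unlhd$ the corresponding component of $\gamma'$. Let $r$ be the truth value of $\gamma=\gamma'$; we must prove $r\vee\tau$. By (a) we may assume that $\tau\to r$. We will prove $r$. So the alternative $\tau$ may be ignored whenever it arises.

\medskip\noindent\textbf{Claim.} For every dense $p$, we have $p\vee(p\to r)$.

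\smallskip\noindent By (b), either $\gamma|p\sqsubseteq\lambda_0|p$ or $\gamma|p\sqsubseteq\gamma'|p$. By Lemma \ref{cut}, either $p$ holds, or $p\to L_\gamma=\psi(L_{\lambda_0})$ for some $\psi$, or $p\to L_\gamma=\varphi(L_{\gamma'})$ for some $\varphi$. In the second case, (c) gives $p\to L_{\gamma'}=\psi(L_{\lambda_0})$, and so $p\to r$.

In the third case, assume $p$. Then $\gamma\subseteq\gamma'$ and $\varphi^n(L_\gamma)=\varphi^{n+1}(L_{\gamma'})$. These sets decrease with $n$, so $Q_\varphi(\gamma)$ and $Q_\varphi(\gamma')$ are the same set $Q'$. Moreover, $t_{\varphi,n}(\gamma)=t_{\varphi,n+1}(\gamma')$. The components (d) of $\gamma$ and $\gamma'$ for this $\varphi$ thus come from one and the same code. They give $t_{\varphi,n}(\gamma)=t_{\varphi,n}(\gamma')$ for each $n$; recall that $\tau$ would give $\gamma=\gamma'$. Hence $t_{\varphi,n}(\gamma')$ does not depend on $n$.

We deduce by $\in$-induction that every $\delta\in\gamma'$ lies in $Q'$. The induction hypothesis gives $\delta\subseteq Q'$. So $\delta\in t_{\varphi,0}(\gamma')$, hence $\delta\in t_{\varphi,n}(\gamma')$ for all $n$, and so $\delta\in Q'$. Therefore $\gamma'\subseteq Q'\subseteq\gamma$, which proves the Claim.

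\medskip For any $s\in\Omega$, the Claim with $p=s\vee\neg s$ gives $s\vee(s\to r)$. Thus $B(r)$ holds. Also $r$ is dense: $B(r)$ and $\neg r$ would give LEM, hence $\tau$, hence $r$. So we may use the components (e) and (f) with $p=r$.

By the definition of $r$, the conditions $p\to\delta\in\gamma$ and $p\to\delta\in\gamma'$ are equivalent. If $\w(p)$, it follows that $Q_p(\gamma)=Q_p(\gamma')$. If $\w(p)\to p$, then (f) gives $\rk_p\gamma=\rk_p\gamma'$ in $V_p$, and again $Q_p(\gamma)=Q_p(\gamma')$. In both cases the components (e) come from the same code, so $\gamma=\gamma'$. This completes the recursion, and $A_{\gamma_0}$ is a code on $\gamma_0$.

Finally, any set $I$ is included in some $L_{\gamma_0}$ with $\gamma_0\in\mathcal O$. Sending each element to the set of its names from Lemma \ref{names} embeds $I$ in $\Pw(\omega\times\Pw(\omega\times\gamma_0))$. This set has a code, by Lemmas \ref{pair} and \ref{power} and Proposition \ref{flags}.
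\end{proof}

\section{Constructible Ordinals}

We now drop the assumption $V=L$.

\begin{theorem}\label{main}
$\IZF\vdash\forall x\,\big((\LEM\rightarrow x\in L)\rightarrow x\in L\big)$. Hence IZF proves both $\Ord\subseteq L$ and $\neg\LEM\rightarrow V=L$.
\end{theorem}
\begin{proof}
We use $\in$-induction. Suppose $\LEM\to x\in L$. Since $L$ is transitive, the induction hypothesis gives $x\subseteq L$. By Collection, $x$ is included in some level $I$, and $I\in L$.

By Theorem \ref{Lfacts}, we may apply Theorem \ref{codes} and Proposition \ref{tauprop} inside $L$. We obtain functions $A,o\in L$ on $I$, relative to the truth value $\tau$ as computed in $L$. The relation $\le$ is absolute, and so is LEM, because $\Omega\subseteq L$. In $V$, form the ordinals
\[
\Gamma=\su\{A(z)\mid z\in x\},\qquad\Delta=\su\{o(z)\mid z\in x\}.
\]
The levels $L_\Gamma$ and $L_\Delta$ belong to $L$. Hence so does
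\[
Y=\{z\in I\mid L_{A(z)}\in L_\Gamma\ \wedge\ L_{o(z)}\in L_\Delta\}.
\]
Clearly $x\subseteq Y$. If $z\in Y$, the first conjunct gives $z\in x\vee\tau$, and under $\tau$ the second gives $z\in x\vee\LEM$. So every $z\in Y$ satisfies $z\in x\vee\LEM$.

Under LEM, the set $x$ has a position $\xi$ in the canonical well-ordering of $L$. Let $\eta=\xi|\LEM$. Then $L_\eta\in L$, and under LEM we have $L_\eta\cap\Ord=\xi$. Therefore
\[
x=\{z\in Y\mid\LEM\to z\text{ belongs to the constructible set in position }L_\eta\cap\Ord\},
\]
and this set is in $L$ by Separation in $L$.

Since ZF proves that every ordinal is constructible, $\Ord\subseteq L$ follows. If $\neg\LEM$, then the hypothesis on $x$ holds for every $x$.
\end{proof}

In particular, the ordinals $\delta_c$ of \cite{MR} are constructible, provably in IZF. Absoluteness of the levels $L_\gamma$ also gives the classical characterisation of $L$.

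\begin{cor}
Over IZF, $L$ is the least transitive class which satisfies IZF and contains every ordinal.
\end{cor}

\begin{cor}
If $\mathrm{ZF}\vdash\neg\varphi$, then $\IZF+\varphi\vdash V=L$. For example, Church's Thesis, Brouwer's Continuity Principle and the Uniformity Principle each imply $V=L$ over IZF.
\end{cor}
\begin{proof}
Since $\IZF+\LEM$ is ZF, the theory $\IZF+\varphi$ proves $\neg\LEM$.
\end{proof}

Our argument uses Power Set and full Separation throughout, so it does not apply to CZF. It also uses Collection, both in Theorem \ref{transfer} and in Lemma \ref{deep}. This suggests the following.

\begin{question}
Is $\Ord\subseteq L$ still provable when Collection is weakened to Replacement?
\end{question}

\end{document}
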